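\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cN}{{\cal N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bs}{{\bf s}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rIm}{Im}
\DeclareMathOperator{\rRe}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\begin{center}
{\Large\bf On flat bands and linear asymptotic stability of crystals
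\medskip\\
in the Schr\"odinger--Poisson model}
\bigskip\\
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Schr\"odinger--Poisson--Newton system for a cubic crystal with moving ions, linearized at the Jellium ground state. For exponentially decaying ion densities, Komech and Kopylova split every finite energy solution into a locally decaying part and a possibly infinite series of undamped oscillations. They did not decide whether such oscillations exist.

We prove that the series has at most two terms, with frequencies $\pm\Omega$, where $\Omega$ is the plasma frequency. These terms are absent, for all values of the parameters, if the density decays like $\exp(-|x|^\varrho)$ with $\varrho>3/2$. This gives linear asymptotic stability for all compactly supported and all Gaussian-decaying Jellium densities. Exponential decay alone does not suffice: we construct an admissible density for which both terms occur. The remainder decays uniformly over the crystal, with a power rate on bounded frequency intervals. Finally, for all but countably many ion masses, asymptotic stability holds under the Wiener condition and the weak decay assumption $\langle x\rangle^2\sigma\in L^2$.

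The proofs rest on a $3\times3$ dispersion equation, a count of lattice triangles against zeros of entire functions, and subanalytic geometry.
\end{abstract}

\section{Introduction}

The mathematical theory of bulk matter began with the energy bounds of Dyson and Lenard \cite{DL}. Periodic ground states were later constructed in several models, see \cite{CBL,K15}. The dynamics near such a state, with the ions allowed to move, was studied by Komech and Kopylova in the Schr\"odinger--Poisson model. They proved linear stability \cite{KK16}, and local decay on the continuous spectral subspace \cite{KK18}. To pass from these results to asymptotic stability one must know the point spectrum, that is, the constant dispersion relations or `flat bands'. We find them in this paper.
\medskip

Let $\Gamma=\Z^3$, $\Gamma^*=2\pi\Z^3$, $\Pi=[0,1]^3$ and $\Pi^*=[-\pi,\pi]^3$. Each cell contains one ion of mass $M>0$, with a real charge density $\sigma$ such that
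\begin{equation}\label{s0}
\langle x\rangle^2\sigma\in L^2(\R^3),\qquad \int\sigma(x)\,dx=eZ>0 .
\end{equation}
Here $e>0$ is the elementary charge. The electron field $\psi$, the potential $\Phi$ and the displacements $q(n)$ of the ions obey
\begin{gather*}
i\dot\psi=-\tfrac12\Delta\psi-e\Phi\psi,\qquad
-\Delta\Phi=\sum_{n\in\Gamma}\sigma(x-n-q(n))-e|\psi|^2,\\
M\ddot q(n)=-\langle\nabla\Phi,\sigma(\cdot-n-q(n))\rangle .
\end{gather*}
Write $\hat\sigma(\xi)=\int e^{i\xi x}\sigma(x)dx$. For real or complex $\xi$ put $\xi^2=\xi_1^2+\xi_2^2+\xi_3^2$ and
\[
w(\xi):=\hat\sigma(\xi)\hat\sigma(-\xi),\qquad \Theta(\xi):=\xi\otimes\xi/\xi^2 .
\]
Thus $w=|\hat\sigma|^2$ on $\R^3$. The following two conditions come from \cite{KK16}:
\begin{align}
&\mbox{\bf The Jellium Condition:}&&\hat\sigma(\gamma)=0,\quad\gamma\in\Gamma^*\setminus0;\label{Jel}\\
&\mbox{\bf The Wiener Condition:}&&\Sigma(\theta):=\sum_{\xi\in\theta+\Gamma^*}w(\xi)\Theta(\xi)>0\quad\mbox{for a.e. }\theta\in\Pi^*.\label{Wie}
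\end{align}
Under \eqref{Jel} there is the ground state $\psi\equiv\sqrt Z$, $\Phi\equiv0$, $q\equiv0$. Set $\psi=\sqrt Z+\Psi_1+i\Psi_2$, $p=M\dot q$ and $Y=(\Psi_1,\Psi_2,q,p)$. The linearized system of \cite{KK16,KK18} is
\begin{equation}\label{lin}
\dot Y=JBY,\qquad
J=\begin{pmatrix}0&\frac12\\-\frac12&0\end{pmatrix}\oplus\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
The energy operator $B$ acts in the complex space $\cX=L^2(\R^3)\oplus L^2(\R^3)\oplus l^2(\Gamma,\C^3)\oplus l^2(\Gamma,\C^3)$. We write its quadratic form as a sum of squares, following \cite{KK16}:
\begin{equation}\label{form}
\langle Y,BY\rangle=\|\nabla\Psi_1\|^2+\|\nabla\Psi_2\|^2
+\Big\|(-\Delta)^{-1/2}\Big[2e\sqrt Z\,\Psi_1+\sum_nq(n)\cdot\nabla\sigma(\cdot-n)\Big]\Big\|^2+\frac{\|p\|^2}M .
\end{equation}
Let $\Lambda=B^{1/2}$, and let $\cW$ be the completion of its domain in the norm $\|\Lambda Y\|_\cX$. The finite energy solutions $Y\in C(\R,\cW)$ are given by
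\begin{equation}\label{sol}
X(t):=\Lambda Y(t)=e^{-iKt}X(0),
\end{equation}
where $K=\Lambda\,iJ\Lambda$ is selfadjoint in $\cX$, see Section \ref{sB}. For $X\in\cX$ we denote by $X(n)\in L^2(\Pi)^2\oplus\C^6$ its restriction to the cell $n+\Pi$ and the $n$-th ion. The norms
\[
\|X\|_\alpha^2:=\sum_{n\in\Gamma}\langle n\rangle^{2\alpha}\|X(n)\|^2
\]
are equivalent to the weighted norms of \cite{KK18}.
\medskip

Theorem 1.1 of \cite{KK18} assumes \eqref{Jel}, \eqref{Wie} and
\begin{equation}\label{old}
(\Delta-1)\sigma\in L^1(\R^3),\qquad|\sigma(x)|\le Ce^{-\ve|x|}.
\end{equation}
It asserts that
\begin{equation}\label{oldsplit}
Y(t)=\sum_{k=1}^{N}Y_ke^{-i\omega_k^*t}+Y_c(t),\qquad N\le\infty,
\end{equation}
where $\|\Lambda Y_c(t)\|_\alpha\to0$ for $\alpha<-3/2$. About the frequencies it says only that $|\omega_k^*|\to\infty$ if $N=\infty$. Linear asymptotic stability is the case $N=0$, which is not established there for any density.

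We use two decay conditions:
\begin{align}
e^{\ve|x|}\sigma&\in L^2(\R^3)\quad\mbox{for some }\ve>0,\label{exp}\\
e^{|x|^\varrho}\sigma&\in L^2(\R^3)\quad\mbox{for some }\varrho>3/2.\label{fast}
\end{align}
The first one is weaker than \eqref{old}, and it already implies \eqref{Wie}, see Lemma \ref{ls}. Define the plasma frequency $\Omega$ by
\begin{equation}\label{Om}
\beta:=e^2Z,\qquad\kappa:=e^2Z^2/M,\qquad\Omega:=\sqrt{\beta+\kappa}.
\end{equation}
Our main result is as follows.

\begin{theorem}\label{t1}
Assume \eqref{s0}, \eqref{Jel} and \eqref{exp}, and let $M>0$ be arbitrary.
\smallskip\\
i) Every finite energy solution of \eqref{lin} has the form
\begin{equation}\label{split}
Y(t)=Y_+e^{-i\Omega t}+Y_-e^{i\Omega t}+Y_c(t),\qquad Y_\pm\in\cW,
\end{equation}
where $X_c:=\Lambda Y_c$ satisfies, for every $\alpha<0$,
\begin{equation}\label{dec}
\sup_{n\in\Gamma}\|X_c(n,t)\|\to0,\qquad\|X_c(t)\|_\alpha\to0,\qquad|t|\to\infty .
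\end{equation}
ii) We have $Y_+=Y_-=0$ for all solutions, and the spectrum of $K$ is purely absolutely continuous, in each of the following cases:

a) condition \eqref{fast} holds;

b) $\sigma\ge0$ and $M>4e^2Z^2/(9\pi^4)$.
\smallskip\\
iii) For every $\nu>0$ there exist $C,\delta>0$, independent of the solution, such that
\begin{equation}\label{rate}
\sup_{n\in\Gamma}\|X_c(n,t)\|\le C(1+|t|)^{-\delta}\sum_{n\in\Gamma}\|X(n,0)\|+\|\one_{|K|>\nu}X(0)\|_\cX,\qquad t\in\R.
\end{equation}
\end{theorem}

Case a) includes the classical Jellium density $\sigma=eZ\,\one_\Pi$, which violates \eqref{old}. It also includes the Gaussian-smoothed density of \cite[Example 3.2]{KK18}. The next theorem shows that \eqref{split} is optimal.

\begin{theorem}\label{t2}
For any $e,Z,M>0$ there is a real even Schwartz function $\sigma$ satisfying \eqref{s0}, \eqref{Jel}, \eqref{Wie} and \eqref{old}, for which $\pm\Omega$ are eigenvalues of $K$.
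\end{theorem}

Hence, under the hypotheses of \cite{KK18}, the set of frequencies in \eqref{oldsplit} is either empty or $\{\pm\Omega\}$, and both cases occur. The second case is exceptional, as our last theorem shows. This theorem needs no exponential decay.

\begin{theorem}\label{t3}
Fix $e$ and a density $\sigma$ satisfying \eqref{s0}, \eqref{Jel} and \eqref{Wie}. For all $M>0$ outside an at most countable set, the spectrum of $K$ is purely absolutely continuous, and every finite energy solution satisfies $\|\Lambda Y(t)\|_\alpha\to0$ as $|t|\to\infty$, for every $\alpha<0$.
\end{theorem}

Two questions are not settled here. We do not know whether \eqref{fast} with $1<\varrho\le3/2$ excludes the flat band. Also, the exponent $\delta$ in \eqref{rate} is not explicit and may depend on $\nu$.
\medskip

The method is as follows. In the Bloch representation, \eqref{lin} is a second order equation in which the ions are coupled to the electrons by an operator of rank at most three. Eliminating the electrons, we obtain the dispersion equation
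\[
\det\big[D(\theta,\omega^2)-M\omega^2\big]=0
\]
with an explicit $3\times3$ matrix $D$. We use three kinds of singularities of $D$.
\smallskip\\
i) The Coulomb singularity at $\theta=0$ forces a flat band to have frequency $\pm\Omega$. It also excludes nonconstant affine dispersion relations, which leads to \eqref{rate}.
\smallskip\\
ii) The complex cones $(\theta+\gamma)^2=0$ meet in threes above the circumcenters of lattice triangles. A flat band requires a zero of $w$ for each such point that lies on no other polar surface. Under \eqref{fast} there are too many triangles for this.
\smallskip\\
iii) The poles of $D$ in the variable $\omega^2$ move with $\theta$. Together with the sign of $\rIm D$, this gives Theorem \ref{t3}, where no analyticity in $\theta$ is available.
\medskip

We now turn to earlier work. The closest result is \eqref{oldsplit}. It is presented again in \cite[Chapter 5]{KK21}, and we know of no later improvement. The functional setting and the reduction to $K$ are due to Komech and Kopylova, as is the absence of singular continuous spectrum under their hypotheses.

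The matrix $D$ is a version of the screened dynamical matrix of solid state physics \cite[Chapter 26]{AM}. The electron dispersion law $\omega^2=\beta+|\xi|^4/4$ that enters it is the one of the charged Bose gas \cite{Fo}.

The use of complex quasimomenta against flat bands goes back to Thomas \cite{Th}, see the survey \cite{Ku}. His argument sends $\rIm\theta$ to infinity, where our coupling grows at least exponentially or is undefined. We work at finite poles instead. Filonov \cite{Fi} constructed a periodic elliptic operator with a flat band. Generic absence of flat bands was proved by Faust and Kachkovskiy \cite{FK} for periodic graphs. Fu and Huang \cite{FH} proved it for elliptic operators, outside a countable set of values of a parameter. In both works the Bloch operators are analytic in $\theta$. Without analyticity, long-range periodic operators can have partly flat bands or singular continuous spectrum, and absolute continuity does not imply uniform decay; see Kerner, Post, Sabri and T\"aufer \cite{KPST}.

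The combination of van der Corput's lemma with subanalytic geometry appears in the work of Cluckers and Miller \cite{CM}. Our example borrows the idea of a flat band touching other bands from lattice models \cite{BWB}, and uses the maximum entropy method for moment problems \cite{MP}.
\medskip

Section \ref{sB} sets up the Bloch representation. Section \ref{sD} studies the dispersion equation, and Section \ref{sdec} proves Theorem \ref{t1}. Theorems \ref{t2} and \ref{t3} are proved in Section \ref{sS}. Two auxiliary lemmas are proved in the Appendices.

\section{The dynamics in the Bloch representation}\label{sB}

\subsection{The Bloch transform}

Throughout, $\gamma$ runs over $\Gamma^*$ and $\xi=\theta+\gamma$. Put $l^2=l^2(\Gamma^*)$ and $\bs(\theta):=(\hat\sigma(\theta+\gamma))_\gamma$.

\begin{lemma}\label{ls}
i) Under \eqref{s0}, the map $\bs:\R^3\to l^2$ is continuous. It is $C^1$ on almost every line parallel to the first axis.
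\smallskip\\
ii) If also \eqref{exp} holds, then $\bs$ is holomorphic in the tube $|\rIm\theta|<\ve$, and \eqref{Wie} holds.
\smallskip\\
iii) If \eqref{fast} holds, then $\bs$ is entire, and $\log|w(\xi)|\le C(1+|\xi|^{\varrho'})$ with $\varrho'=\varrho/(\varrho-1)<3$.
\end{lemma}

\begin{proof}
The numbers $\hat\sigma(\theta+\gamma)$ are the Fourier coefficients of the function
\begin{equation}\label{per}
\sum_{n\in\Gamma}e^{i\theta(x+n)}\sigma(x+n),\qquad x\in\Pi .
\end{equation}
By the Cauchy--Schwarz inequality, this series converges in $L^2(\Pi)$ locally uniformly on $\R^3$, on the tube, and on $\C^3$ in the three respective cases. This gives the continuity and the holomorphy. Since $\hat\sigma\in H^2(\R^3)$, we have $\bs\in H^2_{loc}(\R^3,l^2)$. So $\bs$ is $H^2_{loc}$, and hence $C^1$, on almost every line.

In case ii) the function $\hat\sigma$ is real-analytic and $\hat\sigma(0)\ne0$. Hence, for a.e.\ $\theta$, all the numbers $w(\theta+\gamma)$ are positive, and then $\Sigma(\theta)>0$. The bound in iii) follows from Young's inequality $|\xi||x|\le\frac12|x|^\varrho+C|\xi|^{\varrho'}$.
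\end{proof}

From now on \eqref{s0}, \eqref{Jel} and \eqref{Wie} are assumed. The Bloch transform of $Y\in\cX$ is $\tilde Y(\theta)=(u,v,\hat q,\hat p)\in l^2\oplus l^2\oplus\C^6$, where
\[
u_\gamma=\hat\Psi_1(\xi),\qquad v_\gamma=\hat\Psi_2(\xi),\qquad\hat q=\sum_ne^{in\theta}q(n),\qquad\hat p=\sum_ne^{in\theta}p(n).
\]
It is unitary for the measure $(2\pi)^{-3}d\theta$ on $\Pi^*$, and
\begin{equation}\label{inv}
Y(n)=(2\pi)^{-3}\int_{\Pi^*}e^{-in\theta}E(\theta)\tilde Y(\theta)\,d\theta .
\end{equation}
Here the unitary operator $E(\theta)$ replaces $u$ by $\sum u_\gamma e^{-i\xi x}\in L^2(\Pi)$, does the same with $v$, and preserves $\hat q,\hat p$. Its derivatives in $\theta$ are bounded.

For $\theta\notin\Gamma^*$ define $V(\theta):\C^3\to l^2$ by
\[
(Vy)_\gamma=-i\hat\sigma(\xi)\,\xi\cdot y/|\xi|,\qquad\mbox{so that}\qquad V^*V=\Sigma(\theta).
\]
By \eqref{form}, $B$ is the direct integral of the operators $B(\theta)$ with the forms
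\begin{equation}\label{formB}
\langle\tilde Y,B(\theta)\tilde Y\rangle=\sum_\gamma\xi^2(|u_\gamma|^2+|v_\gamma|^2)+\|c\|_{l^2}^2+\frac{|\hat p|^2}M,
\qquad c_\gamma:=\frac{2\sqrt\beta\,u_\gamma}{|\xi|}+(V\hat q)_\gamma .
\end{equation}
Each $B(\theta)$ is a bounded perturbation of $\diag(\xi^2,\xi^2,0,0)$, so it has compact resolvent. It is strictly positive on the set of full measure
\[
\Pi^*_+:=\{\theta\in\Pi^*\setminus0:\ \Sigma(\theta)>0\}.
\]
For $\theta\in\Pi_+^*$ let $\Lambda(\theta)=B(\theta)^{1/2}$. As in \cite[Lemma 2.7]{KK18}, the selfadjoint operator $K(\theta)$ is defined through its compact, injective and selfadjoint inverse
\begin{equation}\label{Kinv}
K(\theta)^{-1}=\Lambda(\theta)^{-1}(iJ)^{-1}\Lambda(\theta)^{-1}.
\end{equation}
Then $JB(\theta)=-i\Lambda(\theta)^{-1}K(\theta)\Lambda(\theta)$. The operator $K$ is the direct integral of the $K(\theta)$, and $\Lambda:\cW\to\cX$ is unitary. Thus \eqref{sol} solves \eqref{lin} in almost every fiber, and this is what we mean by a finite energy solution. Under the hypotheses of \cite{KK18} it is the unique weak solution in $C(\R,\cW)$ considered there \cite[Proposition 2.8]{KK18}.

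\subsection{Reduction to a second order equation}

Set
\[
a(\xi):=(\xi^2)^2/4,\qquad b(\xi):=a(\xi)+\beta .
\]
We use the same letters for the corresponding diagonal operators in $l^2$. In $l^2\oplus\C^3$ consider
\begin{equation}\label{L}
L(\theta):=\begin{pmatrix}b&\sqrt{\beta/M}\,V\\ \sqrt{\beta/M}\,V^*&\Sigma/M\end{pmatrix}.
\end{equation}
Its quadratic form at $(z,y)$ equals $\langle z,az\rangle+\|\sqrt\beta z+Vy/\sqrt M\|^2$. Its eigenvalues $\lambda_1(\theta)\le\lambda_2(\theta)\le\dots$ are therefore positive on $\Pi^*_+$. Since $L\ge a\oplus0$, the min-max principle gives
\begin{equation}\label{inf}
\lambda_k(\theta)\to\infty\quad\mbox{as }k\to\infty,\quad\mbox{uniformly in }\theta .
\end{equation}

\begin{lemma}\label{lL}
For $\theta\in\Pi_+^*$ the eigenvalues of $K(\theta)$, with multiplicities, are $\pm\omega_k(\theta)$, where $\omega_k:=\sqrt{\lambda_k}$.
\end{lemma}

\begin{proof}
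By \eqref{formB}, system \eqref{lin} reads
\[
\dot u_\gamma=\tfrac12\xi^2v_\gamma,\qquad\dot v_\gamma=-\tfrac12\xi^2u_\gamma-\sqrt\beta\,c_\gamma/|\xi|,\qquad
\dot{\hat q}=\hat p/M,\qquad\dot{\hat p}=-V^*c .
\]
Put $z_\gamma=2u_\gamma/|\xi|$ and $y=\sqrt M\hat q$. Then $c=\sqrt\beta z+Vy/\sqrt M$, and
\[
\ddot z=-az-\sqrt\beta\,c,\qquad\ddot y=-V^*c/\sqrt M .
\]
This means that $(\ddot z,\ddot y)=-L(\theta)(z,y)$. The components $v$ and $\hat p$ are recovered from $\dot z$ and $\dot y$. So for $\omega\ne0$ the solutions proportional to $e^{-i\omega t}$ correspond bijectively to the elements of $\ker(L(\theta)-\omega^2)$.
\end{proof}

\section{Dispersion relations}\label{sD}

\subsection{The dispersion equation}

Define
\begin{equation}\label{D}
D(\theta,\lambda):=\sum_{\xi\in\theta+\Gamma^*}w(\xi)\Big(1+\frac\beta{\lambda-b(\xi)}\Big)\Theta(\xi),\qquad
d(\theta,\lambda):=\det[D(\theta,\lambda)-M\lambda].
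\end{equation}
The matrix $D$ is $\Gamma^*$-periodic in $\theta$ and does not depend on $M$. Suppose that $\lambda\ne b(\theta+\gamma)$ for all $\gamma$. The first row of the equation $L(z,y)=\lambda(z,y)$ gives $z=\sqrt{\beta/M}(\lambda-b)^{-1}Vy$. The second row then becomes $Dy=M\lambda y$. Hence, for such $\lambda$,
\begin{equation}\label{disp}
\lambda\in\spec L(\theta)\quad\Longleftrightarrow\quad d(\theta,\lambda)=0 .
\end{equation}

\begin{proposition}\label{paff}
Let \eqref{exp} hold. Let $\ell$ be a real affine function such that $\ell(\theta)^2\in\spec L(\theta)$ on a set of positive measure. Then $\ell\equiv\pm\Omega$, and the meromorphic function $d(\cdot,\Omega^2)$ vanishes identically.
\end{proposition}

\begin{proof}
We have $\ell\not\equiv0$, since $\lambda_1>0$ a.e. None of the polynomials $b(\theta+\gamma)-\ell(\theta)^2$ is zero. By Lemma \ref{ls}, the function $d(\theta,\ell(\theta)^2)$ is therefore holomorphic in the tube $|\rIm\theta|<\ve$ outside a locally finite union of complex hypersurfaces. This domain is connected. By \eqref{disp} the function vanishes on a real set of positive measure, so
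\begin{equation}\label{d0}
d(\theta,\ell(\theta)^2)\equiv0 .
\end{equation}

We choose $\gamma_0\in\Gamma^*$ so that $\lambda_0:=\ell(\gamma_0)^2>0$ and
\begin{equation}\label{trans}
\nabla b(\gamma)-2\ell(\gamma_0)\nabla\ell\ne0\qquad\mbox{whenever }\gamma\ne0\mbox{ and }b(\gamma)=\lambda_0 .
\end{equation}
If $\ell$ is constant, take $\gamma_0=0$. Otherwise take $\gamma_0$ with $\lambda_0$ large, and in particular with $\lambda_0>\Omega^2$. Then \eqref{trans} holds, because its two terms have lengths $(4\lambda_0-4\beta)^{3/4}$ and $2\sqrt{\lambda_0}\,|\nabla\ell|$.

Fix a unit vector $\eta$ that is not orthogonal to any of the finitely many vectors \eqref{trans}. Let $\theta=\gamma_0+r\eta$ and $\lambda=\ell(\theta)^2$, where $r\to+0$. Then $|\lambda-b(r\eta+\gamma)|\ge cr$ for all $\gamma\ne0$, with some $c>0$. On the other hand, $\sum_{\gamma\ne0}w(r\eta+\gamma)=O(r^2)$ by \eqref{Jel} and the differentiability of $\bs$. By periodicity,
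\[
D(\theta,\lambda)=w(r\eta)\Big(1+\frac\beta{\lambda-b(r\eta)}\Big)\eta\otimes\eta+O(r),\qquad w(0)=M\kappa .
\]
If $\lambda_0=\beta$, the coefficient of $\eta\otimes\eta$ tends to infinity, while its cofactor in $d$ tends to $(M\beta)^2$. This contradicts \eqref{d0}. Thus $\lambda_0\ne\beta$, and
\[
0=\lim_{r\to+0}d(\theta,\lambda)=(M\lambda_0)^2\Big(\frac{M\kappa\lambda_0}{\lambda_0-\beta}-M\lambda_0\Big)
=(M\lambda_0)^3\,\frac{\Omega^2-\lambda_0}{\lambda_0-\beta}.
\]
So $\lambda_0=\Omega^2$. By the choice of $\gamma_0$, the function $\ell$ is constant.
\end{proof}

A number is an eigenvalue of $K$ exactly when it is an eigenvalue of $K(\theta)$ on a set of positive measure. So Lemma \ref{lL}, \eqref{disp} and Proposition \ref{paff} give the following.

\begin{cor}\label{cflat}
Under \eqref{exp}, the set of eigenvalues of $K$ is $\{\pm\Omega\}$ if $d(\cdot,\Omega^2)\equiv0$, and is empty otherwise.
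\end{cor}

\subsection{Absence of the plasma band}

At the plasma frequency, \eqref{D} becomes
\begin{equation}\label{DOm}
D(\theta,\Omega^2)=\sum_{\xi\in\theta+\Gamma^*}w(\xi)\,\frac{a(\xi)-\Omega^2}{a(\xi)-\kappa}\,\frac{\xi\otimes\xi}{\xi^2}.
\end{equation}
The poles lie on the quadrics $\xi^2=0$ and $\xi^2=\pm2\sqrt\kappa$. The next lemma, proved in Appendix \ref{aA}, provides a point where exactly three of them meet.

\begin{lemma}\label{ltri}
Let $f$ be entire on $\C^3$, with $f(0)\ne0$ and $\log|f(\zeta)|\le C(1+|\zeta|^{\varrho'})$, where $0<\varrho'<3$. For any $c>0$ there exist $\zeta\in\C^3$ and $k,l\in\Z^3$ such that
\smallskip\\
i) the vectors $\zeta$, $\zeta-k$, $\zeta-l$ are linearly independent, and $\zeta^2=(\zeta-k)^2=(\zeta-l)^2=0$;
\smallskip\\
ii) $(\zeta-m)^2\notin[-c,c]$ for all $m\in\Z^3\setminus\{0,k,l\}$;
\smallskip\\
iii) $f(\zeta)f(\zeta-k)f(\zeta-l)\ne0$.
\end{lemma}

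\begin{proposition}\label{pabs}
In both cases of Theorem \ref{t1} ii) we have $d(\cdot,\Omega^2)\not\equiv0$.
\end{proposition}

\begin{proof}
a) By Lemma \ref{ls} iii), $d(\cdot,\Omega^2)$ is meromorphic on $\C^3$. Apply Lemma \ref{ltri} with $f(\zeta)=w(2\pi\zeta)$ and $c=2\sqrt\kappa/(2\pi)^2$, and put $\theta^*=2\pi\zeta$. Let $\Xi(\theta)$ be the matrix with the columns
\[
\xi_{(1)}=\theta,\qquad\xi_{(2)}=\theta-2\pi k,\qquad\xi_{(3)}=\theta-2\pi l .
\]
By property ii), only these three terms of \eqref{DOm} are singular at $\theta^*$. Hence, near $\theta^*$,
\[
D(\theta,\Omega^2)-M\Omega^2=\Xi\,\big[\diag(f_j/\xi_{(j)}^2)+H\big]\,\Xi^{T},
\]
where $H$ and $f_j$ are holomorphic and $f_j(\theta^*)=w(\xi_{(j)}(\theta^*))\,\Omega^2/\kappa\ne0$. Therefore
\[
\xi_{(1)}^2\xi_{(2)}^2\xi_{(3)}^2\,d(\theta,\Omega^2)\to\big[f_1f_2f_3(\det\Xi)^2\big](\theta^*)\ne0,\qquad\theta\to\theta^* .
\]
b) Condition \eqref{Jel} means that $\sum_n\sigma(x+n)=eZ$ a.e. Since $\sigma\ge0$, the function \eqref{per} is bounded by $eZ$ for real $\theta$. Thus $\tr\Sigma(\theta)=\|\bs(\theta)\|^2\le M\kappa$. At $\theta=(\pi,\pi,\pi)$ we have $a(\xi)\ge9\pi^4/4>\kappa$ for all $\xi\in\theta+\Gamma^*$. So $(a-\Omega^2)/(a-\kappa)<1$ in \eqref{DOm}, and
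\[
D(\theta,\Omega^2)\le\Sigma(\theta)\le M\kappa<M\Omega^2 .\qedhere
\]
\end{proof}

\subsection{Subanalytic structure}

Below, `subanalytic' means globally subanalytic. This class of sets and functions is closed under Boolean and algebraic operations, composition, projections and differentiation. We need three facts.
\smallskip\\
{\bf S1.} Given finitely many subanalytic functions on a subanalytic set in $\R^3$, the set is, up to a null set, a finite disjoint union of connected open subanalytic sets on which each function is analytic and has a constant sign $+$, $-$ or $0$.
\smallskip\\
{\bf S2.} The sets of a subanalytic family have a uniformly bounded number of connected components.
\smallskip\\
{\bf S3.} If $m>0$ is subanalytic on a bounded set, then $\mes\{m<\eta\}\le C\eta^{c}$ for $0<\eta<1$, with some $C,c>0$.
\smallskip

For S1 and S2 see \cite[Section 4]{DM}. In S3, the measure is a polynomial in subanalytic functions of $\eta$ and their logarithms \cite{CLR}. By Puiseux expansion, it either vanishes for small $\eta$ or is asymptotic to $C\eta^r|\log\eta|^j$ with $j\ge0$. It tends to zero, so $r>0$.

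\begin{lemma}\label{lsub}
Under \eqref{exp}, each $\omega_k$ is bounded and subanalytic on $\Pi^*\setminus0$.
\end{lemma}

\begin{proof}
Use polar coordinates $\theta=r\eta$ on the compact set $\{(r,\eta):r\ge0,\ |\eta|=1,\ r\eta\in\Pi^*\}$. Then $(Vy)_0=-i\hat\sigma(r\eta)\,\eta\cdot y$. By Lemma \ref{ls} ii), $V$ is real-analytic near this set, including at $r=0$. So $L$ is an analytic selfadjoint family with a fixed domain and compact resolvent.

Near a given point, fix a level above $\lambda_k$ that is not in the spectrum. The Riesz projection onto the spectrum below this level is analytic and has finite rank \cite[Chapter VII]{Ka}. Hence $\lambda_k$ is locally the $k$-th root of a monic polynomial with analytic coefficients. Its graph is thus compact and semianalytic. It remains to apply the map $(r,\eta)\mapsto r\eta$ and take the square root.
\end{proof}

\section{Dispersion decay}\label{sdec}

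In this section we prove Theorem \ref{t1}.

\subsection{Discrete spectral component}

Put $X_\pm=\one_{K=\pm\Omega}X(0)$, $Y_\pm=\Lambda^{-1}X_\pm$ and $X_c(t)=e^{-iKt}\one_{|K|\ne\Omega}X(0)$. Then \eqref{split} holds.

By Lemma \ref{lsub} and S1, each $\omega_k$ is analytic on finitely many domains that fill $\Pi^*$ up to a null set. On each domain either $\omega_k\equiv\Omega$ or $\nabla\omega_k\ne0$ a.e., by Proposition \ref{paff}. In the second case the preimages of null sets are null. Hence $K$ is absolutely continuous on $\Ran\one_{|K|\ne\Omega}$. Now part ii) follows from Corollary \ref{cflat} and Proposition \ref{pabs}.

\subsection{Continuous spectral component}

Fix $\nu>0$, and write $X_c=X^\nu_-+X^\nu_+$, where $X^\nu_+=\one_{|K|>\nu}X_c$.
\medskip\\
{\bf High energy component.} By unitarity,
\begin{equation}\label{high}
\sup_n\|X_+^\nu(n,t)\|\le\|X_+^\nu(t)\|_\cX\le\|\one_{|K|>\nu}X(0)\|_\cX .
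\end{equation}
{\bf Low energy component.} We shall prove that
\begin{equation}\label{low}
\sup_n\|X_-^\nu(n,t)\|\le C(1+|t|)^{-\delta}\sum_n\|X(n,0)\| .
\end{equation}
By \eqref{inf} there is $k_0$ with $\omega_{k_0}>\nu$ everywhere. Let ${\bf v}$ run over the three coordinate vectors and their three pairwise sums. Apply S1 to the functions $\omega_k$ with $k\le k_0$. Then refine the partition by applying S1 to
\[
\omega_j-\omega_k,\qquad\omega_k-\nu,\qquad\omega_k-\Omega,\qquad\partial_{\bf v}^2\omega_k,\qquad j,k\le k_0 .
\]
We obtain finitely many domains $U$. They lie in $\Pi_+^*$, because $\omega_1>0$ on each of them. By \eqref{inv},
\[
X^\nu_-(n,t)=(2\pi)^{-3}\sum_{n'}I(n-n',t)X(n',0),
\]
where $I(n,t)$ is a finite sum of integrals
\begin{equation}\label{osc}
\int_Ue^{-in\theta\mp i\omega_k(\theta)t}E(\theta)P(\theta)E(\theta)^*\,d\theta .
\end{equation}
In each of them $\omega_k\le\nu$ and $\omega_k\ne\Omega$ on $U$, and $P(\theta)$ is the full eigenprojection of $K(\theta)$ at $\pm\omega_k(\theta)$. It suffices to bound the operator norm of \eqref{osc} by $C|t|^{-\delta}$ for $|t|>1$, uniformly in $n$.

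By Proposition \ref{paff}, $\omega_k$ is not affine on $U$. So, for one of the six directions, $\partial_{\bf v}^2\omega_k$ is not identically zero, and hence has no zeros on $U$. Let $g(\theta)$ be the least nonzero number among $|\omega_j(\theta)-\omega_k(\theta)|$, $j\le k_0$. The function
\[
m(\theta):=\min\{|\theta|,\ \lambda_1(\theta),\ g(\theta),\ |\partial_{\bf v}^2\omega_k(\theta)|\}
\]
is positive and subanalytic on $U$. Set $U_\eta=\{\theta\in U:m(\theta)\ge\eta\}$ for $0<\eta<1$. By S3, the part of \eqref{osc} over $U\setminus U_\eta$ is $O(\eta^c)$.
\medskip\\
{\bf Bounds for the projections.} We claim that
\begin{equation}\label{dP}
\|\partial_{\bf v}P(\theta)\|\le C\eta^{-N},\qquad\theta\in U_\eta .
\end{equation}
Here and below $C$ and $N$ do not depend on $\eta$, but may change from line to line.

The form \eqref{formB} is at least $|\theta|^2(\|u\|^2+\|v\|^2)+|\hat p|^2/M$. It also dominates the form of $L(\theta)$ at the vector $(z,y)$ from the proof of Lemma \ref{lL}, and so is at least $\lambda_1M|\hat q|^2$. Hence $\|B^{-1}\|\le C\eta^{-2}$ on $U_\eta$. Further, $B=B_0+B_1$, where $B_0=\diag(\xi^2,\xi^2,0,0)$ and
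\[
\|B_1\|+\|\partial_{\bf v}B_1\|\le C\eta^{-3},\qquad\|(\partial_{\bf v}B_0)(B_0+1)^{-1}\|\le C .
\]
Since $(B_0+1)B^{-1}=1+(1-B_1)B^{-1}$, we get $\|(\partial_{\bf v}B)B^{-1}\|\le C\eta^{-N}$. Differentiation of the formula $\Lambda^{-1}=\pi^{-1}\int_0^\infty\tau^{-1/2}(B+\tau)^{-1}d\tau$ gives
\[
\|\partial_{\bf v}\Lambda^{-1}\|\le\|(\partial_{\bf v}B)B^{-1}\|\,\|\Lambda^{-1}\|\le C\eta^{-N}.
\]
By \eqref{Kinv}, also $\|\partial_{\bf v}K^{-1}\|\le C\eta^{-N}$. Finally, $P$ is the Riesz projection of $K(\theta)^{-1}$ at $\pm1/\omega_k$. This eigenvalue has constant multiplicity on $U$. On $U_\eta$ its distance from the rest of the spectrum is at least $\eta/(\nu+1)^2$. Differentiating the Riesz integral, we obtain \eqref{dP}.
\medskip\\
{\bf Oscillatory integrals.} Van der Corput's lemma \cite[Chapter VIII, \S1]{St}, followed by an integration by parts, gives
\[
\Big\|\int e^{i\phi(\tau)}A(\tau)\,d\tau\Big\|\le C\mu^{-1/2}\Big(\sup\|A\|+\int\|A'\|\,d\tau\Big)
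\]
on any interval where the real phase satisfies $|\phi''|\ge\mu$. By S2, a line parallel to ${\bf v}$ meets $U_\eta$ in a number of intervals that is bounded independently of the line and of $\eta$. On these intervals the phase of \eqref{osc} satisfies $|\phi''|\ge\eta|t|$, for every $n$. By \eqref{dP} and Fubini's theorem, the norm of \eqref{osc} is at most
\[
C\eta^c+C\eta^{-N}|t|^{-1/2}.
\]
The choice $\eta=|t|^{-1/(2N+2c)}$ proves \eqref{low}. Together with \eqref{high}, this gives \eqref{rate}.
\medskip\\
{\bf General initial states.} The maps $X(0)\mapsto X_-^\nu(t)$ are contractions of $\cX$, and the states supported in finitely many cells are dense. So \eqref{low} implies that $\sup_n\|X^\nu_-(n,t)\|\to0$ for every $X(0)\in\cX$. Letting $\nu\to\infty$ in \eqref{high}, we obtain the first limit in \eqref{dec}. The second one follows from the inequality
\begin{equation}\label{wt}
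\|X\|_\alpha^2\le\sum_{|n|\le R}\|X(n)\|^2+R^{2\alpha}\|X\|_\cX^2,\qquad\alpha<0,\quad R>0 .
\end{equation}
Theorem \ref{t1} is proved.\hfill$\Box$

\section{Spectral properties of the generator}\label{sS}

\subsection{A crystal with a flat plasma band}

Here we prove Theorem \ref{t2}. We first prescribe a matrix with a constant eigenvalue, and then find a density for which it equals $D(\theta,\Omega^2)$. `Periodic' means $\Gamma^*$-periodic, and a `strip' is a set $\{|\rIm\xi|<\ve\}$. The following lemma is proved in Appendix \ref{aB}.

\begin{lemma}\label{lmom}
Let $\mu(\xi)=h(\xi)e^{-2\xi^2}$, where $h$ is a real even polynomial that is positive for large real $\xi$. Let $F(\theta)$ be an even, periodic, real-analytic function on $\R^3$ with values in the real positive definite $3\times3$ matrices. Then there is an even, periodic, real-analytic function $Q(\theta)$, with values in the real symmetric matrices, such that
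\[
\sum_{\xi\in\theta+\Gamma^*}\mu(\xi)\,e^{\mu(\xi)\,\xi\cdot Q(\theta)\xi}\,\xi\otimes\xi=F(\theta),\qquad\theta\in\R^3 .
\]
\end{lemma}

We denote by $\cO_j$ any scalar, vector or matrix function that equals $(\theta^2)^j$ times a function analytic near $\theta=0$.
\medskip\\
{\bf The prescribed matrix.} Put
\[
\phi(\xi)=\frac{e^{-\xi^2}}{\xi^2},\qquad s(\theta)=\Big[\sum_\gamma\phi(\theta+\gamma)\Big]^{-1},\qquad\chi=s\phi,\qquad
v(\theta)=\sum_{\xi\in\theta+\Gamma^*}\chi^4(\xi)\,\xi .
\]
The function $s$ is periodic, even, and positive outside $\Gamma^*$. Near zero, $s=\theta^2(1+\cO_1)$ and $\chi=1+\cO_1$. So $s$, $\chi$ and $v$ are real-analytic on $\R^3$. Moreover, $\chi(0)=1$, $\chi$ vanishes on $\Gamma^*\setminus0$, and $v$ is odd and periodic. Define
\[
A(\theta):=\frac{v\otimes v+s^3I}{v^2+s^3},\qquad\theta\in\R^3\setminus\Gamma^* .
\]
This matrix is even, periodic, real-analytic and positive definite, and $Av=v$.

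Near zero, $v=\chi^4(\theta)\,[\theta+\cO_4]$. In particular $v\not\equiv0$, and
\[
v^2=\chi^8\theta^2(1+\cO_3),\qquad\frac{s^3}{v^2}=s^2+\cO_3,\qquad\frac{v\otimes v}{v^2}=(1+\cO_3)\Theta(\theta)+\cO_3 .
\]
Consequently,
\begin{equation}\label{A0}
A(\theta)=\big[(1+s^2)^{-1}+\cO_3\big]\Theta(\theta)+s^2I+\cO_3 .
\end{equation}
{\bf Removing the singularity.} Set
\[
h=\Big(1-\frac a\kappa\Big)\Big(1-\frac a{\Omega^2}\Big),\qquad g=1-h\chi^2,\qquad U_0=\frac{1+g+g^2}{1+s^2}.
\]
Then $U_0>0$ on $\R^3$ and $U_0(0)=1$. Near zero $g=\cO_1$, so
\[
h\chi^2U_0=\frac{1-g^3}{1+s^2}=(1+s^2)^{-1}+\cO_3 .
\]
Note that $s^{-2}\cO_3=\cO_1$, and that $\cO_1\Theta(\theta)$ is analytic and vanishes at zero. By \eqref{A0}, the matrix $F_*:=s^{-2}[A-h\chi^2U_0\Theta]$ is therefore analytic near zero, and $F_*(0)=I$.

For $R>0$ put $U_R(\xi)=U_0(\xi)e^{-R(\xi^2)^3}$, and consider the even periodic matrix
\begin{equation}\label{F}
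F(\theta):=s^{-2}(\theta)\Big[A(\theta)-\sum_{\xi\in\theta+\Gamma^*}(h\chi^2U_R\Theta)(\xi)\Big].
\end{equation}
Near zero it equals
\[
F_*+h\chi^2U_0\,\frac{1-e^{-R(\theta^2)^3}}{s^2}\,\Theta-\sum_{\gamma\ne0}(h\phi^2U_R\Theta)(\theta+\gamma).
\]
All three terms are analytic. On a small ball that does not depend on $R$, the first term is at least $I/2$ and the second is nonnegative. The third tends to zero uniformly as $R\to\infty$. On the rest of $\Pi^*$ we have $F\to s^{-2}A>0$ uniformly. We fix $R$ so large that $F>0$ on $\R^3$.
\medskip\\
{\bf The density.} Take $\mu$ and $Q$ from Lemma \ref{lmom}, and define the even function
\[
U(\xi):=U_R(\xi)+(\xi^2)^3e^{\mu(\xi)\,\xi\cdot Q(\xi)\xi}.
\]
It is positive on $\R^3$, and $U(0)=1$. Since $h\chi^2(\xi^2)^3\Theta=s^2\mu\,\xi\otimes\xi$, Lemma \ref{lmom} and \eqref{F} give
\begin{equation}\label{sumA}
\sum_{\xi\in\theta+\Gamma^*}(h\chi^2U\Theta)(\xi)=(A-s^2F)+s^2F=A(\theta).
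\end{equation}
We define $\sigma$ by
\[
\hat\sigma:=eZ\,(1-a/\kappa)\,\chi\,\sqrt U .
\]
The periodic functions $s$, $(1+s^2)^{-1}$ and $Q$ are holomorphic and bounded in a thin strip. The cone $\xi^2=0$ meets this strip only near the origin. So $\chi$ is holomorphic in the strip, with Gaussian decay. The function $U/(1+\xi^2)^3$ is positive on $\R^3$ and tends to $1$ at infinity in the strip. Hence it has positive real part in a thinner strip.

It follows that $\hat\sigma$ is holomorphic in that strip, with Gaussian decay. It is real and even on $\R^3$. By a shift of the contour, $\sigma$ and all its derivatives decay exponentially. Thus \eqref{old} holds. The values of $\chi$ on $\Gamma^*$ give \eqref{s0} and \eqref{Jel}, and Lemma \ref{ls} gives \eqref{Wie}.

Finally, $e^2Z^2=M\kappa$ implies that
\[
w\,\frac{a-\Omega^2}{a-\kappa}=M\Omega^2h\chi^2U .
\]
By \eqref{DOm} and \eqref{sumA}, $D(\theta,\Omega^2)=M\Omega^2A(\theta)$. Since $Av=v$ and $v\ne0$ a.e., we have $d(\cdot,\Omega^2)\equiv0$. Corollary \ref{cflat} completes the proof of Theorem \ref{t2}.\hfill$\Box$

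\subsection{Absolute continuity without exponential decay}

Here we prove Theorem \ref{t3}, so only \eqref{s0}, \eqref{Jel} and \eqref{Wie} are assumed. We now write $\lambda_k(\theta,M)$, and put $\partial_1=\partial/\partial\theta_1$ and $b_\gamma=b(\theta+\gamma)$.

Call a line parallel to the first axis {\it regular} if it avoids $\Gamma^*$ and $\bs$ is $C^1$ on it. Almost every such line is regular by Lemma \ref{ls}. For $\theta,\theta'\in\Pi^*$ we have
\[
|b(\theta'+\gamma)-b(\theta+\gamma)|\le C|\theta'-\theta|\,b(\theta+\gamma).
\]
So \eqref{L} and the min-max principle show that $\lambda_k$ is continuous in $(\theta,M)$ for $\theta\ne0$, and is Lipschitz in $\theta_1$ on regular lines.

Call a point $\theta\in\Pi_+^*$ {\it regular} if it lies on a regular line, $0<|\theta_1|<\pi$, and the numbers $b_\gamma$ are pairwise distinct. Almost every point is regular. Consider the Borel set
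\[
\cN:=\{(\theta,M):\ \mbox{for some }k,\ \ \lambda_k(\theta,M)\notin\{b_\gamma\}\ \mbox{ and }\ \partial_1\lambda_k(\theta,M)\mbox{ exists and equals }0\}.
\]

\begin{lemma}\label{lcount}
For each regular $\theta$, the set $\{M>0:(\theta,M)\in\cN\}$ is at most countable.
\end{lemma}

\begin{proof}
The matrices $D(\lambda)=D(\theta,\lambda)$ and $D_1(\lambda)=\partial_1D(\theta,\lambda)$ are meromorphic in $\lambda\in\C$, with poles among the $b_\gamma$. By \cite[Chapter II, \S1]{Ka} there is a discrete set $S\supset\{b_\gamma\}$ outside which the number of distinct eigenvalues of $D(\lambda)$ is constant. On $\C\setminus S$ the eigenvalues $\mu_j(\lambda)$ and their Riesz projections $P_j(\lambda)$ are locally holomorphic. Put
\[
\delta_j(\lambda):=\det\big(P_jD_1P_j|_{\Ran P_j}\big).
\]
{\it i) No germ $\delta_j$ vanishes identically.} Suppose the contrary. Let $H(\lambda)$ be the sum of those $\mu_j(\lambda)$ for which the germ of $\delta_j$ at $\lambda$ is zero. This property is preserved by analytic continuation. So the sum is nonempty everywhere, and $H$ is single-valued and holomorphic on $\C\setminus S$. It is bounded near every point where $D$ has no pole.

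Let $b_\gamma$ be a pole of $D$, so that $w(\xi)>0$ for $\xi=\theta+\gamma$. Then
\[
D(\lambda)=\frac{\beta w(\xi)\Theta(\xi)}{\lambda-b_\gamma}+O(1),\qquad
D_1(\lambda)=\frac{\beta w(\xi)\,|\xi|^2\xi_1\,\Theta(\xi)}{(\lambda-b_\gamma)^2}+O\Big(\frac1{|\lambda-b_\gamma|}\Big).
\]
Here $\Theta(\xi)$ is an orthogonal projection of rank one. Hence two eigenvalues of $D(\lambda)$ remain bounded as $\lambda\to b_\gamma$. The third one is simple, and its projection tends to $\Theta(\xi)$. For this eigenvalue $\delta_j=\tr(P_jD_1)\to\infty$, because $\xi_1\ne0$. So it does not enter $H$. We conclude that $H$ is entire.

Let $y$ be a unit eigenvector for $\mu_j(\lambda)$. By \eqref{D},
\[
\rIm\mu_j(\lambda)=-\beta\rIm\lambda\sum_\gamma\frac{|(Vy)_\gamma|^2}{|\lambda-b_\gamma|^2},\qquad
|\mu_j(\lambda)|\le\|\Sigma(\theta)\|\Big(1+\frac\beta{|\rIm\lambda|}\Big).
\]
We have $Vy\ne0$, since $\Sigma(\theta)>0$. Thus $\rIm H(\lambda)\rIm\lambda<0$ for nonreal $\lambda\notin S$. So $H$ is real on $\R$, and the Herglotz representation gives $H(\lambda)=c_0-c_1\lambda$ with $c_1>0$. But $H(i\tau)$ is bounded as $\tau\to\infty$, a contradiction.
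\smallskip\\
{\it ii) Counting the masses.} By i), the set $S'$ that consists of $S$ and of the zeros of all the $\delta_j$ is countable. Let $(\theta,M)\in\cN$, let $\lambda=\lambda_k(\theta,M)>0$ be the corresponding eigenvalue, and suppose that $\lambda\notin S$. By \eqref{disp}, $M\lambda=\mu_j(\lambda)$ for some $j$.

Let $\theta(\tau)=\theta+(\tau,0,0)$, $\lambda(\tau)=\lambda_k(\theta(\tau),M)$ and
\[
G(\tau)=D(\theta(\tau),\lambda(\tau))-M\lambda(\tau).
\]
Since $\lambda'(0)=0$, we have $G'(0)=D_1(\lambda)$. The matrix $G(0)$ is real and symmetric, so $P_jG(0)=0$. By \eqref{disp} there are unit vectors $y_\tau\in\ker G(\tau)$ for small $\tau$. Along a sequence $\tau\to0$ they converge to a unit vector $y\in\Ran P_j$. From $P_j\,\tau^{-1}[G(\tau)-G(0)]\,y_\tau=0$ we obtain $P_jD_1y=0$. Hence $\delta_j(\lambda)=0$.

So $\lambda\in S'\setminus\{b_\gamma\}$ in all cases. Each such $\lambda>0$ admits at most three values of $M$, because $M\lambda$ is an eigenvalue of $D(\lambda)$.
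\end{proof}

\noindent{\bf Proof of Theorem \ref{t3}.}
Let $\cN_M=\{\theta:(\theta,M)\in\cN\}$. The set ${\cal E}=\{M>0:\mes\cN_M>0\}$ is Borel. If it were uncountable, it would contain a Cantor set, and so would carry a probability measure $\rho$ without atoms. Fubini's theorem and Lemma \ref{lcount} would then give
\[
0<\int\mes\cN_M\,d\rho(M)=\int_{\Pi^*}\rho\{M:(\theta,M)\in\cN\}\,d\theta=0 .
\]
So ${\cal E}$ is at most countable.

Let $M\notin{\cal E}$, and let $T\subset\R$ be a Borel null set. By the area formula, the derivative of a Lipschitz function of one variable vanishes a.e.\ on the preimage of $T$. We apply this on the regular lines. Up to a null set, $\{\theta:\lambda_k(\theta,M)\in T\}$ is then contained in
\[
\cN_M\cup\bigcup_\gamma\{\theta:b(\theta+\gamma)\in T\},
\]
which is itself null. By Lemma \ref{lL}, the spectrum of $K$ is purely absolutely continuous.

Therefore $X(t)\to0$ weakly, by the Riemann--Lebesgue lemma. Consider the operator $W:X\mapsto(\one_{|K|\le\nu}X)(n)$. By \eqref{inv} and \eqref{inf},
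\[
\tr WW^*=(2\pi)^{-3}\int_{\Pi^*}\tr\one_{|K(\theta)|\le\nu}\,d\theta<\infty .
\]
So $W$ is compact, and $WX(t)\to0$. Also $\|\one_{|K|>\nu}X(t)\|_\cX\to0$ as $\nu\to\infty$, uniformly in $t$. Hence $\|X(n,t)\|\to0$ for each $n$, and \eqref{wt} completes the proof.\hfill$\Box$

\appendix

\section{Lattice triangles and zeros of entire functions}\label{aA}

We prove Lemma \ref{ltri}. Let $R$ be large. We construct at least $c_1R^6$ triples $(\zeta,k,l)$ with properties i) and ii), and show that iii) fails for only $o(R^6)$ of them. All constants are independent of $R$.
\medskip\\
{\bf The triangles.} There are at least $c_0R^6$ primitive vectors $n\in\Z^3$ with $|n|\le R^2$. For each of them the plane lattice $\Z^3\cap n^\perp$ has covolume $|n|$. Choose a reduced basis $k,l$ of this lattice:
\[
|k|\le|l|,\qquad0\le2k\cdot l\le k^2,\qquad k\times l=\pm n,\qquad|k||l|\le2|n| .
\]
The pair $(k,l)$ determines $n$ up to sign, and $k$ is primitive.

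Fix a primitive $k$ with $|k|\le R$. The lattice $\Z^3\cap k^\perp$ has covolume $|k|$, and a basis of vectors of length at most $2|k|$. So it contains at most $CR^4/|k|$ vectors $n$ with $|n|\le R^2$. Summing over $k$, we see that at most $C\ve^2R^6$ vectors $n$ have $|k|<\ve R$. We fix a small $\ve\in(0,1)$ and discard these $n$. The remaining pairs satisfy
\begin{equation}\label{size}
\ve R\le|k|\le|l|\le2R/\ve .
\end{equation}
We also discard the $O(R^5)$ pairs with $0\le k\cdot l\le c$. At least $c_1R^6$ pairs are left, where $c_1>0$.
\medskip\\
{\bf Properties i) and ii).} The triangle $0,k,l$ is acute, so its circumcenter $o$ satisfies $0<|o|\le|l|$. Put
\[
\zeta=\zeta(k,l):=o+i|o|\,{\bf n},\qquad{\bf n}=\frac{k\times l}{|k\times l|}.
\]
The vectors $\zeta$, $\zeta-k$, $\zeta-l$ are linearly independent, since $\zeta\cdot{\bf n}\ne0$. Each of them has Hermitian length $\sqrt2|o|\le3R/\ve$. For $m\in\Z^3$,
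\[
(\zeta-m)^2=m^2-2o\cdot m-2i|o|\,{\bf n}\cdot m .
\]
This number is not real unless $m=xk+yl$ with $x,y\in\Z$. In that case we use $2o\cdot k=k^2$ and $2o\cdot l=l^2$ to get
\[
(\zeta-m)^2=(k^2-k\cdot l)\,x(x-1)+(l^2-k\cdot l)\,y(y-1)+(k\cdot l)\,(x+y)(x+y-1).
\]
All three terms are nonnegative, and the three coefficients are at least $k\cdot l>c$. So the sum vanishes for $m=0,k,l$, and exceeds $c$ otherwise. This proves i) and ii).
\medskip\\
{\bf Zeros on conics.} For $k\ne0$ consider the conic
\[
{\cal C}_k=\{\zeta\in\C^3:\ \zeta^2=0,\ 2\zeta\cdot k=k^2\}.
\]
We claim the following. {\it Among the vectors $k\in\Z^3$ with $\ve R\le|k|\le2R/\ve$, all but $o(R^3)$ have the property that $f$ has $O(R^{\varrho'}\log R)$ zeros on ${\cal C}_k\cap\{|\zeta|\le3R/\ve\}$.}

By symmetry it suffices to treat those $k$ for which $k_3$ is a coordinate of least modulus. For them the point
\[
\zeta_k=z_k\,(1,i,0),\qquad z_k:=\frac{k^2}{2(k_1+ik_2)},
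\]
lies on ${\cal C}_k$, and $|\zeta_k|\le|k|$. Let $f_0(z)=f(z,iz,0)$, so that $f_0(0)\ne0$. By Jensen's formula, $f_0$ has $O(R^{\varrho'})$ zeros in the disc $|z|\le4R/\ve$. The Poisson--Jensen formula in this disc gives
\begin{equation}\label{lowf}
\log|f(\zeta_k)|=\log|f_0(z_k)|\ge-CR^{\varrho'}\log R,
\end{equation}
unless $z_k$ lies within $R^{-3}$ of one of these zeros.

Let us count the exceptions. Since $k_1+ik_2$ is a Gaussian integer, two different values $z_k$, $z_{k'}$ differ by at least $1/(2|k||k'|)\ge\ve^2/(8R^2)$. So only $O(R^{\varrho'})$ values of $z_k$ are exceptional. The value $z_k$ determines the direction of $(k_1,k_2)$. Together with $\gcd(k_1,k_2)$, it determines $k$ up to the sign of $k_3$. Hence there are $O(R^{\varrho'}\log R)$ exceptional $k$ with $\gcd(k_1,k_2)\le\log R$. The number of all $k$ under consideration with $\gcd(k_1,k_2)>\log R$ is at most $CR\sum_{j>\log R}(R/j)^2=O(R^3/\log R)$. Thus \eqref{lowf} holds for all but $o(R^3)$ vectors $k$.

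Let ${\bf e},{\bf e}'$ be a real orthonormal basis of $k^\perp$. The conic ${\cal C}_k$ is the image of the entire map
\[
\zeta(\varphi)=\tfrac12k+\tfrac i2|k|({\bf e}\cos\varphi+{\bf e}'\sin\varphi),\qquad|\zeta(\varphi)|=\frac{|k|}{\sqrt2}\cosh(\rIm\varphi),\qquad\varphi\in\C .
\]
We may take $|\rRe\varphi|\le\pi$. So all points of ${\cal C}_k$ with $|\zeta|\le3R/\ve$, including $\zeta_k$, have parameters in a disc $|\varphi|\le r$, where $r$ depends only on $\ve$. For $|\varphi|\le5r$ we have $\log|f(\zeta(\varphi))|\le CR^{\varrho'}$. Apply Jensen's formula in the disc of radius $4r$ centered at the parameter of $\zeta_k$. With \eqref{lowf}, it bounds the number of zeros in the concentric disc of radius $2r$ by $CR^{\varrho'}\log R$. The claim follows.
\medskip\\
{\bf Property iii).} By \eqref{size}, only $o(R^6)$ pairs $(k,l)$ have one of the vectors $k$, $-k$, $-l$ exceptional for the claim. Consider the other pairs. We have
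\[
\zeta\in{\cal C}_k,\qquad\zeta-k\in{\cal C}_{-k},\qquad\zeta-l\in{\cal C}_{-l}.
\]
By i) and ii), the point $\zeta$ determines the set $\{k,l\}$. So, for fixed $k$, there are $O(R^{\varrho'}\log R)$ vectors $l$ with $f(\zeta)f(\zeta-k)=0$. For fixed $l$, there are $O(R^{\varrho'}\log R)$ vectors $k$ with $f(\zeta-l)=0$. In total, iii) fails for $o(R^6)+O(R^{3+\varrho'}\log R)$ pairs. This is $o(R^6)$, because $\varrho'<3$.\hfill$\Box$

\section{A matrix moment problem}\label{aB}

We prove Lemma \ref{lmom}. For real symmetric $Q$ consider the convex function
\[
G_\theta(Q)=\sum_{\xi\in\theta+\Gamma^*}\big[e^{\mu(\xi)\,\xi\cdot Q\xi}-1\big]-\tr(F(\theta)Q).
\]
It is real-analytic in $(\theta,Q)$, by the Gaussian decay of $\mu$. The required identity is $\nabla_QG_\theta=0$. The directions of the vectors $\xi\in\theta+\Gamma^*$ with $\mu(\xi)>0$ are dense in the unit sphere. Hence the Hessian of $G_\theta$ is positive definite.

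Let $Q\ne0$ and $\tau\to+\infty$. If $Q$ has a positive eigenvalue, then $\mu(\xi)\,\xi\cdot Q\xi>0$ for some $\xi\in\theta+\Gamma^*$. This term of $G_\theta(\tau Q)$ grows exponentially. The rest is at least $-C\tau$, because $e^x-1\ge x$. If $Q\le0$, then $-\tr(FQ)>0$, while the series is at least
\[
-\sum_\xi\min\{1,\ \tau|\mu(\xi)\,\xi\cdot Q\xi|\}=o(\tau).
\]
In both cases $G_\theta(\tau Q)\to+\infty$.

A strictly convex function on a finite-dimensional space that tends to $+\infty$ along every ray from the origin has a unique minimum point $Q(\theta)$. This point is real-analytic in $\theta$ by the implicit function theorem. It is even and periodic, because $G_{-\theta}=G_\theta=G_{\theta+\gamma}$.\hfill$\Box$

\end{document}
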